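\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\mdr}{mdr}

\begin{document}

\title[On the multiple points of a line arrangement]
{On the multiple points of a line arrangement and the conjectures of Terao and Dimca}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dimca conjectured that the multiple points of a complex line arrangement can be covered by $d_1+1$ lines, where $d_1$ is the minimal degree of a Jacobian syzygy. We disprove this. For an infinite family of free arrangements the minimal number of lines is exactly $\frac43(d_1-1)$, see Theorem \ref{thmC}. The conjecture fails already when $d_1$ exceeds the maximal multiplicity by one, see Theorem \ref{thmS}. We also bound the number of multiple points not connected to a given one, see Theorem \ref{thmB}. This yields Terao's conjecture for the free arrangements with exponents $d_1\le d_2$ and a point of multiplicity $d_1-e\ge4$, $e\geq 1$, such that $(e+1)(d_2-d_1)\ge e(d_1-5)$, see Theorem \ref{thmT}.
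\end{abstract}

\maketitle

\section{Introduction}

Let $S=\C[x,y,z]$ and let $\A:f=0$ be an arrangement of $d$ lines in $\PP^2$, not all concurrent. We write $D(\A)$ for the graded $S$-module of derivations $\theta$ with $\theta(f)\in(f)$, and $D_0(\A)$ for the submodule defined by $\theta(f)=0$. Thus $D(\A)=SE\oplus D_0(\A)$, where $E$ is the Euler derivation. The least degree of a nonzero element of $D_0(\A)$ is denoted by $\mdr(\A)$. The arrangement is {\it free with exponents} $d_1\le d_2$ if $D_0(\A)\simeq S(-d_1)\oplus S(-d_2)$. In this case $d_1=\mdr(\A)$ and $d_1+d_2=d-1$. The multiplicity of a point $q$ of $\A$ is denoted by $m_q$.

We study two questions raised by Dimca in \cite{Di}. Both concern the relation between $D_0(\A)$ and the position of the multiple points of $\A$.

The first is a case of Terao's conjecture. One says that this conjecture {\it holds for} a free arrangement $\A$ if every complex line arrangement with the same intersection lattice is free. Anghel and Stan \cite{AS} have given a computer-assisted proof for $d\le20$ and for $d_1\le 9$. On the other hand, the conjecture fails over $\mathbb F_{121}$, see \cite{Ts}, and its extension to generic splitting types fails over $\C$, see \cite{AAS}. Two classical numerical criteria are valid for all $d$. The conjecture holds if $\A$ has a point of multiplicity $m\ge d_1$, see \cite{FV,DIM}, and it holds if $d_2-d_1\ge d_1-3$, see \cite{Abe1,Abe2}. Our first result gives a scale of criteria joining these two.

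\begin{thm}
\label{thmT}
Let $\A$ be a free line arrangement with exponents $d_1\le d_2$, having a point of multiplicity $m\ge4$ with $e=d_1-m\ge1$. If
$$(e+1)(d_2-d_1)\ge e(d_1-5),$$
then Terao's conjecture holds for $\A$.
\end{thm}

Let $p$ be a multiple point of an arrangement $\A$. Let $Q_p$ be the set of multiple points $q\ne p$ such that the line $pq$ is not in $\A$, and set
$$\nu_p=\sum_{q\in Q_p}(m_q-1).$$
Let $I_p=I_p(\A)\subset S$ be the ideal spanned by the forms whose restriction to the line $pq$ vanishes to order at least $m_q-1$ at $q$, for every $q\in Q_p$. The case $d_1=m+1$ is singled out in \cite[Remark 5.4]{Di} as the first undecided case of Terao's conjecture. For it we obtain the following.

\begin{cor}
\label{corT}
Let $\A$ be a free arrangement of $d$ lines with a point $p$ of multiplicity $m=d_1-1\ge4$, and let $\B$ have the same intersection lattice as $\A$.
\begin{enumerate}
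\item $\B$ is free if and only if $I_p(\B)$ contains no nonzero linear form.
\item If $2d\ge5m+2$, then $\B$ is free.
\item If $3d\ge7m+5$ and $\B$ is defined over $\R$, then $\B$ is free.
\end{enumerate}
\end{cor}

In this situation the criterion of \cite{Abe1,Abe2} requires $d\ge3m+1$. Our results fall short of Terao's conjecture itself, and the case $d=2m+3$ of Dimca's question remains open for large $m$.

Theorem \ref{thmT} comes from the next inequality, which does not assume freeness. By \cite[Theorem 1.12]{Di}, the set $Q_p$ lies on a curve of degree $\mdr(\A)-m_p+1$ when $\mdr(\A)<d-m_p$. We bound how much of $Q_p$ each component of that curve can carry.

\begin{thm}
\label{thmB}
Let $\A$ be an arrangement of $d$ lines, let $r=\mdr(\A)$, and assume that all points of $\A$ have multiplicity $<d-r$. Let $p$ be a point of multiplicity $m$ with $2\le m\le r$, and set $a=r-m+1$. If no line of $\A$ contains more than $t$ points of $Q_p$, then
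$$\nu_p\le a\cdot\max\Big\{t,\ m+2a-3,\ \frac{d-m+a-1}{2}\Big\}.$$
\end{thm}

Equality occurs in Example \ref{exB}.

The second question concerns the least number $N(\A)$ of lines of $\PP^2$, in $\A$ or not, whose union contains all the multiple points of $\A$. These points always lie on a curve of degree $\mdr(\A)+1$, see \cite[Remark 1.2]{BT} and \cite[Corollary 1.13]{Di}. Dimca conjectured that this curve can be taken to be a union of lines \cite[Conjecture 1.14]{Di}, that is,
\begin{equation}
\label{eqConj}
N(\A)\le\mdr(\A)+1.
\end{equation}
We show that \eqref{eqConj} fails, even for free arrangements, and by an amount proportional to $d$. Let $\CC_k$ be the extended Catalan arrangement of type $A_2$. It consists of the lines
$$x_i=j,\qquad i=1,2,3,\quad j\in\Z,\quad |j|\le k,$$
in the affine plane $x_1+x_2+x_3=0$, together with the line at infinity. It has $6k+4$ lines and is free with exponents $(3k+1,3k+2)$, see \cite{ER}.

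\begin{thm}
\label{thmC}
For $k\ge2$ one has $N(\CC_k)=4k$, and hence
$$N(\CC_k)-(\mdr(\CC_k)+1)=k-2.$$
In particular, Dimca's conjecture is false, and no inequality $N(\A)\le c\,\mdr(\A)+c'$ with $c<4/3$ holds for all free line arrangements.
\end{thm}

The inequality \eqref{eqConj} is true when $\A$ has a point of multiplicity $m\ge\mdr(\A)$, by \cite[Corollary 1.15 and Theorem 1.16]{Di}. This range cannot be enlarged.

\begin{thm}
\label{thmS}
There is an arrangement $\A$ of $16$ lines, defined over $\mathbb Q$, with maximal multiplicity $7$, with $\mdr(\A)=8$ and with $N(\A)=10$.
\end{thm}

Section 2 relates $D_0(\A)$ to the ideal $I_p$. Theorems \ref{thmB} and \ref{thmT} and Corollary \ref{corT} are proved in Section 3, and Theorems \ref{thmC} and \ref{thmS} in Section 4.

\section{Local derivations and the ideal $I_p$}

Let $p$ be a point of $\A$ of multiplicity $m\ge2$, and set $n=d-m$. Choose coordinates with $p=(0:0:1)$. Then
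$$f=f_1f_2,\qquad f_1\in\C[x,y]_m,\qquad f_2=\prod_{i=1}^n(z-\ell_i),$$
with distinct $\ell_i\in\C[x,y]_1$. Put $\delta=f_{1,y}\partial_x-f_{1,x}\partial_y$. By Saito's criterion, $E,\delta,\partial_z$ form a basis of the module of derivations preserving $(f_1)$. Hence $D_0(\A)\simeq D(\A)/SE$ is identified with the module of derivations $\theta=g\delta+h\partial_z$ such that
\begin{equation}
\label{eqTan}
h\equiv g\,\delta(\ell_i)\pmod{z-\ell_i}\qquad\text{for }i=1,\dots,n.
\end{equation}
The local derivation $\tilde D_p$ of \cite{Di} corresponds to $f_2\partial_z$. When $\theta$ has minimal degree, $g$ is the polynomial $g_p$ of \cite{Di}, up to a constant.

The sheaf version of the next sequence is due to Faenzi and Vall\`es \cite{FV}, see also \cite[Lemma 2.3]{AAS} for triangular arrangements. We give a proof since we need the precise ideal.

\begin{prop}
\label{propE}
The map $g\delta+h\partial_z\mapsto g$ induces an exact sequence
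$$0\to S(-n)\to D_0(\A)\to I_p(1-m)\to0.$$
In particular, if $a_p$ is the least degree of a nonzero form in $I_p$, then
\begin{equation}
\label{eqMdr}
\mdr(\A)=\min\{d-m,\ m-1+a_p\}.
\end{equation}
\end{prop}

\proof
By \eqref{eqTan} the kernel is generated by $f_2\partial_z$. We have to show that \eqref{eqTan} has a solution $h\in S$ exactly when $g\in I_p$.

Lagrange interpolation gives a unique solution $h_g\in\C(x,y)[z]$ of degree $<n$ in $z$. Its denominators are products of the forms $\ell_i-\ell_j$. Since $f_2$ is monic in $z$, for any ring $R$ between $\C[x,y]$ and $\C(x,y)$ there is a solution in $R[z]$ if and only if $h_g\in R[z]$. So there is a solution in $S$ if and only if there is one over $R=\C[x,y]_{(\lambda)}$ for each nonzero linear form $\lambda\in\C[x,y]$.

Fix $\lambda$, and group the lines $z=\ell_i$ according to the point $q$ where they meet $\lambda=0$. For lines in different groups, $\ell_i-\ell_j$ is a unit of $R$. By the Chinese remainder theorem, the groups can be treated separately.

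In a group of $k$ lines write $\ell_i=\ell+c_i\lambda$ with $c_i\in\C$, and let $F$ be the product of the $k$ forms $z-\ell_i$. Since $\delta(\ell_i)=\delta(\ell)+c_i\delta(\lambda)$, the conditions \eqref{eqTan} for this group say that $F$ divides
$$\lambda\big(h-g\,\delta(\ell)\big)-g\,\delta(\lambda)(z-\ell).$$
Such an $h\in R[z]$ exists if and only if
$$g\,\delta(\lambda)(z-\ell)\in(\lambda,F)=\big(\lambda,(z-\ell)^k\big).$$
By Euler's formula, $\lambda$ divides $\delta(\lambda)$ if and only if $\lambda$ divides $f_1$. In that case there is no condition on $g$. Otherwise $k=m_q$, and the condition is $g\in(\lambda,(z-\ell)^{k-1})$. These are the conditions defining $I_p$.
\endproof

Let $\tau(\A)=\sum_q(m_q-1)^2$ be the total Tjurina number, and set
$$b(\A)=(d-1)^2-\tau(\A)=\sum_q(m_q-1)-(d-1).$$
In the last sum, $p$ contributes $m-1$, and the other points on the $m$ lines through $p$ contribute $mn$. Hence
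\begin{equation}
\label{eqNu}
\nu_p=b(\A)-(m-1)(d-m).
\end{equation}

We also use the following results of du Plessis and Wall \cite{dPW} and Dimca \cite{Dmax}. If $r=\mdr(\A)\le(d-1)/2$, then $b(\A)\ge r(d-1-r)$, with equality if and only if $\A$ is free. If $r\ge d/2$, then
$$b(\A)\ge r(d-1-r)+\binom{2r+2-d}{2}>\frac{(d-1)^2}{4}.$$
They have the following well-known consequence.

\begin{lem}
\label{lemR}
Let $\A$ be free with exponents $d_1\le d_2$, and let $\B$ be a non-free arrangement with the same intersection lattice. Then $\mdr(\B)<d_1$.
\end{lem}

\proof
We have $b(\B)=b(\A)=d_1d_2\le(d-1)^2/4$. So $r=\mdr(\B)$ satisfies $r\le(d-1)/2$ and $r(d-1-r)<d_1(d-1-d_1)$.
\endproof

\section{The proofs of Theorems \ref{thmB} and \ref{thmT} and of Corollary \ref{corT}}

\subsection{The proof of Theorem \ref{thmB}}

We keep the notation of Section 2. The hypothesis applied to $p$ gives $r<n$. Let $\theta=g\delta+h\partial_z$ be a nonzero solution of \eqref{eqTan} of degree $r$. By Proposition \ref{propE}, $g$ is a nonzero form of degree $a$ in $I_p$.

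For an irreducible curve $C$ and $q\in Q_p$, let $i_q(C)$ be the intersection multiplicity at $q$ of $C$ with the line $pq$. It is infinite if $C$ is that line. Set
$$w(C)=\sum_{q\in Q_p}\min\{i_q(C),\ m_q-1\}.$$
Let $C_1,\dots,C_s$ be the irreducible components of $g=0$, repeated according to their multiplicities. As $g\in I_p$, we have $\sum_j i_q(C_j)\ge m_q-1$ for all $q\in Q_p$. Therefore
\begin{equation}
\label{eqW}
\nu_p\le w(C_1)+\dots+w(C_s).
\end{equation}
It is enough to bound $w(C)/\deg C$ by the maximum in the statement, for each component $C$.

\medskip

\noindent{\bf Case 1:} $C$ is a line of $\A$. If $p\in C$, then $C$ does not meet $Q_p$ and $w(C)=0$. Otherwise $i_q(C)\le1$ for all $q$, so $w(C)\le t$.

\medskip

\noindent{\bf Case 2:} $C$ is neither a line of $\A$ nor a line through $p$. Let $G=0$ be its equation, of degree $c\le a$. Then $G_z\ne0$, so $G$ and $G_z$ are coprime. Restricting both to the line $pq$, we see that their intersection multiplicity at $q$ is at least $i_q(C)-1$. Moreover, each of the $n$ lines $z=\ell_i$ meets $C$ in at most $c$ points. B\'ezout's Theorem gives
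$$\sum_{q\in Q_p\cap C}(i_q(C)-1)\le c(c-1)\quad\text{and}\quad\sum_{q\in Q_p\cap C}m_q\le cn.$$
Since $2\min\{i_q(C),m_q-1\}\le(i_q(C)-1)+m_q$, we get
\begin{equation}
\label{eqH}
w(C)\le\frac{c(n+c-1)}2\le c\cdot\frac{d-m+a-1}2.
\end{equation}

\medskip

\noindent{\bf Case 3:} $C$ is a line through $p$ which is not in $\A$. We show that $w(C)\le m+2a-3$. This estimate is a version of Abe's bound \cite{Abe1} on the exponents of a multiarrangement in $\PP^1$. We prove it with a Wronskian, a tool used for such multiarrangements in \cite{WY}.

We may assume that $C$ is the line $x=0$, and write $g=xg_1$. Define
$$K(z)=\big(g_1\delta(x)\big)(0,1,z),\qquad U(z)=zK(z)-h(0,1,z).$$
Here $\delta(x)$ does not involve $z$, so $\deg K\le a-1$ and $\deg U\le r$.

Let $k_c$ be the number of lines of $\A$ through $(0:1:c)$, so that $\sum_ck_c=n$. These lines have $\ell_i=cy+c_ix$. By \eqref{eqTan}, the form
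$$h-c\,g\,\delta(y)-g_1\delta(x)(z-cy)$$
vanishes on each of them, so it is divisible by the product of their equations. Setting $x=0$ and $y=1$, we find that
\begin{equation}
\label{eqU}
(z-c)^{k_c}\ \text{ divides }\ U-cK\qquad\text{for all }c\in\C.
\end{equation}
Hence $W=U'K-UK'$ vanishes at $c$ to order at least $k_c-1$. If $W\ne0$, then
$$w(C)=\sum_{k_c\ge2}(k_c-1)\le\deg W\le r+a-2=m+2a-3,$$
as claimed.

It remains to exclude $W=0$. Suppose first that $K=0$. By \eqref{eqU}, $U$ has $n>r$ zeros counted with multiplicity, so $U=0$. Then $x$ divides both $g$ and $h$, and $\theta/x$ is a solution of \eqref{eqTan} of degree $r-1$. This contradicts the definition of $r$.

Suppose now that $K\ne0$ and $W=0$. Then $U=c_0K$ for some $c_0\in\C$. By \eqref{eqU}, $(z-c)^{k_c}$ divides $K$ for every $c\ne c_0$. It follows that
$$k_{c_0}\ge n-(a-1)=d-r,$$
contrary to the hypothesis on the multiplicities. \qed

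\subsection{The proof of Theorem \ref{thmT}}
\label{ssT}

Let $p$ be the given point and set $\beta=d_2-m+1$. Then $\beta\ge e+1$ and $d-m=d_1+\beta$. We record three properties of the intersection lattice of $\A$.

\begin{enumerate}
\item[(a)] One has $\nu_p=(e+1)\beta$. This follows from \eqref{eqNu} and $b(\A)=d_1d_2$.
\item[(b)] Every point has multiplicity at most $d-d_1$, by \eqref{eqMdr}.
\item[(c)] Every line of $\A$ contains at most $\beta$ points of $Q_p$. Indeed, by Proposition \ref{propE}, $I_p(\A)$ is generated by two forms, of degrees $e+1$ and $\beta$. They have finitely many common zeros, so one of them does not vanish identically on the given line.
\end{enumerate}

Suppose that $\B$ has the same lattice and is not free, and let $r=\mdr(\B)$. By Lemma \ref{lemR} we have $r<d_1<d-m$. Hence, by \eqref{eqMdr}, $a=r-m+1$ is the least degree of a nonzero form in $I_p(\B)$. Since $Q_p\ne\emptyset$ by (a), we get $1\le a\le e$.

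By (b) and (c), Theorem \ref{thmB} applies to $\B$ with $t=\beta$. It gives
$$(e+1)\beta\le e\cdot\max\Big\{\beta,\ m+2e-3,\ \frac{\beta+m+2e-1}2\Big\}.$$
We claim that
\begin{equation}
\label{eqF}
(e+1)\beta\le e(m+2e-3).
\end{equation}
The maximum cannot be $\beta$, and if it is the second term there is nothing to prove. If it is the third term, then
$$(e+1)\beta\le e(m+2e-1)-\beta,$$
which implies \eqref{eqF} when $\beta\ge2e$. When $\beta\le2e-1$, we have directly $(e+1)\beta\le2e^2+e-1\le e(m+2e-3)$, because $m\ge4$.

Substituting $\beta=d_2-d_1+e+1$ and $m=d_1-e$ in \eqref{eqF}, we obtain
$$(e+1)(d_2-d_1)\le e(d_1-5)-1.$$
This contradicts the hypothesis. \qed

\subsection{The proof of Corollary \ref{corT}}

Here $e=1$, $\beta=d-2m-1\ge2$ and $n=m+1+\beta$. If $\B$ is not free, we saw in \ref{ssT} that $I_p(\B)$ contains a nonzero linear form $g$. If $\B$ is free, then $\mdr(\B)=m+1$, and \eqref{eqMdr} shows that there is no such form. This proves (1). Claim (2) is Theorem \ref{thmT} for $e=1$.

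To prove (3), suppose that $\B$ is real and not free. Use real coordinates as in Section 2, and let $C$ be the line $g=0$.

Assume that $p\in C$. Then every difference $\ell_i-\ell_j$ with $i\ne j$ divides $gf_1$. So the $n$ points $\ell_i$ of the real plane $\R[x,y]_1$ determine at most $m+1\le n-2$ directions. They are not collinear, for otherwise $\B$ would have a point of multiplicity at least $n>d-d_1$, against (b). This contradicts Ungar's theorem \cite{Un}, by which $n$ non-collinear points in $\R^2$ determine at least $n-1$ directions.

Hence $p\notin C$. By (a) and \eqref{eqW} we have $w(C)\ge2\beta$, so $C\notin\B$ by (c). Now \eqref{eqH} gives $4\beta\le n$, which is the inequality $3d\le7m+4$. \qed

\begin{ex}
\label{exB}
For $k\ge2$, let $\B$ consist of the lines
$$yz(x^{2k}-y^{2k})(z^{2k}-x^{2k})=0$$
and of $k+1$ of the lines $z=\zeta y$ with $\zeta^{2k}=1$. Then $d=5k+3$, and $p=(0:0:1)$ has the maximal multiplicity $m=2k+1$. The set $Q_p$ is the single point $(0:1:0)$, of multiplicity $2k+1$. Thus $x\in I_p$ and $\mdr(\B)=m$. Moreover $\nu_p=m-1$, which is equality in Theorem \ref{thmB} with $a=t=1$.

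By \eqref{eqNu}, $b(\B)=(2k+2)\cdot 3k$. This is the value taken by $b$ on a free arrangement with exponents $(m+1,3k)$, but $\B$ is not free. Since $2d=5m+1$, the threshold in Corollary \ref{corT} (2) cannot be lowered by using only the properties (a), (b) and (c).
\end{ex}

\section{The proofs of Theorems \ref{thmC} and \ref{thmS}}

All the points to be covered in this section are real. A non-real line contains only one real point, so it is enough to consider covers by real lines. The lower bounds use a standard device from covering problems for grids: a line containing no edge of a convex polygon meets its boundary in at most two points.

Let $V\subset\R^3$ be the plane $x_1+x_2+x_3=0$, and call the points of $V\cap\Z^3$ lattice points. The affine multiple points of $\CC_k$ are the lattice points having at least two coordinates in $[-k,k]$. They include all the lattice points with $x_1,x_2,x_3\le k$, since such a point has at most one coordinate $<-k$. There are also three multiple points at infinity, one for each family of parallel lines.

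\begin{lem}
\label{lemP}
Let $\Pi=\{x\in V: l_i\le x_i\le u_i,\ i=1,2,3\}$ be nonempty, where $u_i\in\Z$ and $l_i\in\Z\cup\{-\infty\}$. Let $v_i$ be the length of the interval $x_i(\Pi)$. A set of lines which covers the lattice points of $\Pi$, and contains none of the lines $x_i=l_i$ and $x_i=u_i$, has at least $(v_1+v_2+v_3)/2$ elements.
\end{lem}

\proof
The set $\Pi$ is bounded and its vertices are lattice points. Suppose that it has dimension two, and walk once around its boundary from one lattice point to the next. Each step changes exactly two coordinates, each by $\pm1$, and the total variation of $x_i$ is $2v_i$. So the boundary has $v_1+v_2+v_3$ lattice points. Each line of the cover contains at most two of them.

If $\Pi$ is a segment, it lies on one of the excluded lines. Its widths are $0,v,v$ in some order, and its $v+1$ lattice points require $v+1$ lines. The case of a point is trivial.
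\endproof

\subsection{The proof of Theorem \ref{thmC}}

The affine multiple points with $|x_1|>k$ form two triangles of lattice points, namely
$$T^+=\{x_2\ge-k,\ x_3\ge-k,\ x_2+x_3\le-k-1\}\quad\text{and}\quad T^-=-T^+.$$
Each has $k$ points on a side. Take the $2k+1$ lines $x_1=j$ with $|j|\le k$, the $k-1$ lines $x_2=j$ with $-k\le j\le-2$, and the $k-1$ lines $x_3=j$ with $2\le j\le k$. Since $k\ge2$, they cover the three points at infinity. They miss only one point of $T^+$ and one point of $T^-$. Adding the line through these two points, we get $N(\CC_k)\le4k$.

Conversely, let $\LL$ be any set of lines covering the multiple points. We show that $|\LL|\ge4k$.

\medskip

\noindent{\bf Case 1:} For some $i$, all the lines $x_i=j$ with $|j|\le k$ are in $\LL$. We may assume $i=1$. These $2k+1$ lines do not meet $T^+\cup T^-$.

Call the {\it legs} of such a triangle the two lines $x_2=\text{const}$ and $x_3=\text{const}$ which bound it. If a leg of $T^+$ is in $\LL$, remove its points. This leaves a triangle of the same shape with one point fewer on a side. Repeat until the triangle is empty or has no leg in $\LL$, and do the same for $T^-$. Let $s^+,s^-\ge0$ be the numbers of points on a side of the remaining triangles.

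We have used $(k-s^+)+(k-s^-)$ lines of $\LL$. They are distinct, because $x_2,x_3$ are negative on $T^+$ and positive on $T^-$, and they do not meet the remaining triangles. The legs of the remaining triangles contain at least $(2s^+-1)+(2s^--1)$ of their points.

A line of $\LL$ contains at most two of these points. This is clear if one triangle is empty. Otherwise the points lie on the boundary of the parallelogram bounded by the four legs, none of which is in $\LL$. Hence
$$|\LL|\ge(2k+1)+(2k-s^+-s^-)+(s^++s^--1)=4k.$$

\medskip

\noindent{\bf Case 2:} For each $i$, some line $x_i=j$ with $|j|\le k$ is not in $\LL$. Let $l_i$ and $u_i$ be the least and the greatest such integer $j$. Set
$$w_i=u_i-l_i\le2k,\quad l=-\sum_il_i,\quad u=\sum_iu_i,\quad w=\sum_iw_i=l+u.$$
Using the symmetry $x\mapsto-x$ and permuting the coordinates, we may assume that $l\le u$ and $w_1\ge w_2,w_3$.

Suppose that $u\ge2k$. The triangle $\{x_i\le u_i,\ i=1,2,3\}$ has all three widths equal to $u$, and its lattice points are multiple points. It does not meet the $3k-u$ lines $x_i=j$ with $u_i<j\le k$, which are in $\LL$. Lemma \ref{lemP}, applied to the other lines of $\LL$, gives
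$$|\LL|\ge3k-u+\frac{3u}2\ge4k.$$

Suppose now that $u<2k$. The set $\LL$ contains the $6k-w$ lines $x_i=j$ with $|j|\le k$ and $j\notin[l_i,u_i]$. If $l\le0$, then $w<2k$ and we are done. If $l>0$, then $\Pi=\{l_i\le x_i\le u_i,\ i=1,2,3\}$ is nonempty and does not meet these lines. The range of $x_i$ on $\Pi$ is
$$[\max\{l_i,u_i-u\},\ \min\{u_i,l_i+l\}],$$
and its length is $v_i=\min\{w_i,\ l,\ w-w_i\}$. Lemma \ref{lemP} gives
$$|\LL|\ge6k-w+\frac{v_1+v_2+v_3}2.$$

If $w_1\ge u$, then $w_2+w_3\le l\le w_1$. Thus $(v_1,v_2,v_3)=(w_2+w_3,w_2,w_3)$, and $|\LL|\ge6k-w_1\ge4k$.

If $w_1<u$, then $w-w_i>l$ and $v_i=\min\{w_i,l\}$ for all $i$. When $w_1\ge l$, we have $v_1=l$ and $v_2+v_3\ge\min\{w_2+w_3,l\}=l$. When $w_1<l$, we have $v_1+v_2+v_3=w\ge2l$. In both cases
$$|\LL|\ge6k-w+l=6k-u>4k.$$
This completes the proof. \qed

\subsection{The proof of Theorem \ref{thmS}}

In affine coordinates $(x,y)$, let $\A$ consist of the line at infinity, the three lines $x=y$, $x=2y$, $x=8y$, and the twelve lines
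$$x=\xi,\quad\xi\in\{0,1,4,8,16,128\},\qquad y=\eta,\quad\eta\in\{0,1,2,4,8,16\}.$$
Let $p$ and $p'$ be the points at infinity of the vertical and of the horizontal lines. Both have multiplicity $7$. The origin has multiplicity $5$, and all the other points have multiplicity at most $3$. Intersecting the three oblique lines with the horizontal and with the vertical lines, we find
\begin{align*}
Q_p&=\{(2,1),\ (2,2),\ (32,4),\ (32,16),\ (64,8)\},\\
Q_{p'}&=\{(1,\tfrac18),\ (1,\tfrac12),\ (4,\tfrac12),\ (128,64),\ (128,128)\}.
\end{align*}
All these are double points.

Neither set contains three collinear points. Indeed, such a triple would have three different abscissae. The lines joining $(64,8)$ to $(32,4)$ and to $(32,16)$ meet $x=2$ at heights $1/4$ and $47/2$. The lines joining $(4,\frac12)$ to $(1,\frac18)$ and to $(1,\frac12)$ meet $x=128$ at heights $16$ and $1/2$.

The five points of $Q_p$ lie on a conic and not on a line. By \eqref{eqMdr},
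$$\mdr(\A)=\min\{9,\ 6+2\}=8.$$

The ten lines of $\A$ other than the six vertical ones cover all the multiple points, so $N(\A)\le10$. Let $\LL$ be any cover.

Suppose that $\LL$ contains the six vertical lines. Its other lines must cover $Q_p$ and the four multiple points at infinity different from $p$. If the line at infinity is not in $\LL$, these four points require four lines. If it is in $\LL$, then $Q_p$ requires three more lines. So $|\LL|\ge10$. The same argument, with $Q_{p'}$, applies if $\LL$ contains the six horizontal lines.

In the remaining case, $\LL$ omits $s\ge1$ of the vertical lines and $s'\ge1$ of the horizontal lines. The omitted lines meet in an $s\times s'$ grid of multiple points, and covering it requires at least $s+s'-2$ further lines. This is clear if $s=1$ or $s'=1$. Otherwise the boundary of the grid has $2(s+s'-2)$ points, and each line of $\LL$ contains at most two of them. Hence
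$$|\LL|\ge(6-s)+(6-s')+(s+s'-2)=10,$$
and $N(\A)=10$. \qed

\end{document}
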